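\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathrm L}
\newcommand{\ee}{\mathrm e}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\NN}{\mathsf N}
\newcommand{\PP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Very fast diffusion without Barenblatt bounds]{Sharp rates and basin of attraction\\ for very fast diffusion\\ without Barenblatt bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative solutions of $u_\tau=\Delta u^m$ in $\RR^d$, $d\ge3$, for $0<m<m_c=(d-2)/d$ and $m\ne(d-4)/(d-2)$. The data have, on average, the tail of a pseudo-Barenblatt solution that vanishes at time $T$. No pointwise bound is assumed, so the solution may outlive $T$. In self-similar variables we prove convergence away from the origin at the rate $\ee^{-\min\{\lambda,\omega\}t}$, where $\lambda$ is the Hardy-Poincar\'e spectral gap and $\omega=d\,(m_c-m)$. This rate is optimal for every such $m$. We then characterize the data for which the convergence is uniform. They form a convex set, on which the rate is $\lambda$, and a sharp threshold separates them from the data that survive. For $m=m_c$ the convergence is always uniform.
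\end{abstract}

\maketitle

\section{Introduction}

This paper is about the non-negative solutions of the Cauchy problem
\begin{equation}\label{FDE}
\partial_\tau u=\Delta u^m\quad\mbox{in }(0,\infty)\times\RR^d,\qquad u(0,\cdot)=u_0\,,
\end{equation}
with $d\ge3$ and $0<m<m_c:=(d-2)/d$. Fix $T>0$, let $m_*:=(d-4)/(d-2)$, and set
\[
\beta:=\frac1{1-m}\,,\qquad a:=2\beta+2-d\,,\qquad\omega:=d\,(m_c-m)\,,\qquad\lambda:=\frac{a^2}{8\beta}\,.
\]
Then $4-d<a<2$, and $a$ has the sign of $m-m_*$. With $R(\tau):=[\omega\,(T-\tau)]^{-1/\omega}$, the {\sl self-similar variables\/}
\[
t:=\log\frac{R(\tau)}{R(0)}\,,\qquad x:=\frac y{R(\tau)}\,,\qquad v(t,x):=R(\tau)^d\,u(\tau,y)
\]
turn \eqref{FDE}, for $\tau<T$, into $\partial_tv=\Delta v^m+\nabla\cdot(x\,v)$. This equation has the stationary solutions
\[
V_D(x):=\Big(D+\frac{1-m}{2m}\,|x|^2\Big)^{-\beta},\qquad D\ge0\,.
\]
They correspond to the {\sl pseudo-Barenblatt solutions\/} $U_{D,T}$ of \eqref{FDE}, which vanish at time $T$.

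Blanchet, Bonforte, Dolbeault, Grillo and V\'azquez \cite[Theorem 1.2]{BBDGV} proved that $v(t)$ converges to a profile $V_D$ at the rate $\ee^{-\lambda_{m,d}t}$ if $m\ne m_*$ and
\begin{equation}\label{trap}
V_{D_0}\le v_0\le V_{D_1}\,,\qquad v_0-V_D\in\LL^1(\RR^d)\,,\qquad D_0\ge D\ge D_1>0\,.
\end{equation}
Their exponent is the spectral gap in a Hardy-Poincar\'e inequality, and it equals $\lambda$ for $m\le m_c$, see \cite{BBDGV,BDGV}. For $m>m_c$ it is now understood how far \eqref{trap} can be relaxed \cite{BS,DKM}. For $m<m_c$ the upper bound hides a real obstruction: Daskalopoulos and Sesum \cite{DS} found solutions with a Barenblatt tail that survive after $T$. Our purpose is to find the rate when both bounds are dropped, and to decide exactly when the conclusion of \cite{BBDGV} remains true.

\subsection*{Assumptions and main results}

Let $A_r:=\{r\le|x|\le2r\}$ and $\jb x:=(1+|x|^2)^{1/2}$. We make one assumption.

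\smallskip\noindent(H) There are $D>0$ and $p>p_*:=d\,(1-m)/2$ such that $0\le v_0\in\LL^p_{\rm loc}(\RR^d)$ and
\[
\sup_{r\ge1}\,r^{a/2}\int_{A_r}|v_0-V_D|\dx<\infty\,,\qquad\sup_{r\ge1}\,r^{-d}\int_{A_r}\Big(\frac{v_0}{V_D}\Big)^p\dx<\infty\,.
\]
It holds under \eqref{trap}, and for all bounded data of finite relative entropy, see (c) below. What is left of the solution at time $T$ is described by
\[
\mu:=\int_{\RR^d}u(T,y)\,{\rm d}y\,,\qquad v_T(t,x):=R(\tau)^d\,u\big(T,R(\tau)\,x\big)\,.
\]

\begin{theorem}[Convergence with rate]\label{Thm:Rate}
Let $0<m<m_c$, $m\ne m_*$, and assume {\rm(H)}. Then $\mu<\infty$. If $m>m_*$, there is a unique $D_\infty\ge0$ such that $\int_{\RR^d}(v_0-V_{D_\infty})\dx=\mu$. If $m<m_*$, let $D_\infty:=D$. With $V:=V_{D_\infty}$ and
\[
\kappa:=\min\{\lambda,\omega\}\,,
\]
the following estimates hold for $t$ large enough.
\begin{enumerate}
\item[(i)] For any $\delta>0$ and any integer $j\ge0$,
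\[
|\nabla^j(v(t)-V)|\le C_{\delta,j}\,\ee^{-\kappa t}\,|x|^{-d-a/2-j}\qquad\forall\;|x|\ge\delta\,.
\]
\item[(ii)] If $D_\infty>0$, then $\|v(t)-V-v_T(t)\|_{\LL^1(B_1)}\le C\,\ee^{-\kappa t}$ and
\[
-\,C\,\ee^{-\kappa t}\le v(t)^m-V^m\le C\,\big(\ee^{-\kappa t}+\ee^{-\omega t}\,|x|^{2-d}\big)\qquad\forall\;|x|\le1\,.
\]
If moreover $\mu>0$, there is $c>0$ such that
\[
v(t)^m-V^m\ge c\,\ee^{-\omega t}\,|x|^{2-d}-C\,\ee^{-\kappa t}\qquad\mbox{for }\ee^{-t}\le|x|\le1\,.
\]
\item[(iii)] If $D_\infty=0$, then {\rm(i)} holds with $\lambda$ in place of $\kappa$, and
\[
\|v(t)-V-v_T(t)\|_{\LL^1(\RR^d)}\le C\,\ee^{-(1-\sqrt{1-a/2}\,)^2\,\omega t}\,.
\]
\end{enumerate}
\end{theorem}

If $m>m_*$ and $D_\infty>0$, the theorem and \eqref{core} below give, in the original variables,
\[
\big\|u(\tau)-U_{D_\infty,T}(\tau)-u(T)\big\|_{\LL^1(\RR^d)}\le C\,(T-\tau)^{\min\{1,\lambda/\omega\}}\qquad\mbox{as }\tau\to T\,.
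\]

\begin{theorem}[Optimality]\label{Thm:Opt}
For every $m\in(0,m_c)$, $m\ne m_*$, there are data satisfying {\rm(H)} for which Theorem~{\rm\ref{Thm:Rate}\,(i)} fails with any exponent larger than $\kappa$.
\end{theorem}

The inequality $\omega<\lambda$ amounts to $a^2>8\,(2-a)$. Thus two further critical exponents appear,
\[
m_\pm:=\frac{d-8\pm4\sqrt2}{d-6\pm4\sqrt2}\,.
\]
The rate of \cite{BBDGV} is lost for $m_+<m<m_c$ and, if $d\ge14$, for $0<m<m_-$. For the other values of $m\ne m_*$ it persists away from the origin, even if the solution outlives $T$.

Next we determine when the convergence is uniform. Let $\Gamma$ be the fundamental solution of $-\Delta$, and let $\NN[g]:=\Gamma*g$ be the Newtonian potential of $g$.

\begin{theorem}[Basin of attraction]\label{Thm:Basin}
Under the assumptions of Theorem~{\rm\ref{Thm:Rate}}, the following properties are equivalent.
\begin{enumerate}
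\item[(i)] $D_\infty>0$ and, for any $j\ge0$ and $t$ large enough,
\begin{equation}\label{uniform}
|\nabla^j(v(t)-V_{D_\infty})|\le C_j\,\ee^{-\lambda t}\,\jb x^{-d-a/2-j}\qquad\forall\;x\in\RR^d\,.
\end{equation}
\item[(ii)] $\liminf_{t\to\infty}\|v(t)\|_\infty<\infty$.
\item[(iii)] $\NN[v(t)]\le\NN[V_{D'}]$ in $\RR^d$ for some $t\ge0$ and some $D'>0$.
\item[(iv)] There is a datum $\tilde v_0\ge v_0$, $\tilde v_0\not\equiv v_0$, satisfying {\rm(H)}, whose solution $\tilde u$ vanishes at time $T$.
\end{enumerate}
For fixed $D$ in {\rm(H)}, the data with these properties form a convex set.
\end{theorem}

\begin{corollary}[Sharp threshold]\label{Cor:Thr}
Let $v_0$ have the properties of Theorem~{\rm\ref{Thm:Basin}}, and let $g\ge0$, $g\not\equiv0$, be bounded with compact support. There is $s_*\in(0,\infty)$ such that the solution with rescaled datum $v_0+s\,g$
\begin{enumerate}
\item[(i)] satisfies \eqref{uniform} if $0\le s<s_*$;
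\item[(ii)] vanishes at time $T$, but $\|v(t)\|_\infty\to\infty$, if $s=s_*$;
\item[(iii)] does not vanish at time $T$ if $s>s_*$.
\end{enumerate}
\end{corollary}

For $m=m_c$ one takes $R(\tau)=\ee^\tau$. Then $a=2$, and there is no threshold.

\begin{theorem}[The critical exponent]\label{Thm:mc}
If $m=m_c$, then \eqref{uniform} holds for all data satisfying {\rm(H)}, with $D_\infty>0$ given by $\int_{\RR^d}(v_0-V_{D_\infty})\dx=0$.
\end{theorem}

Some remarks put these statements in context.

\noindent(a) Under \eqref{trap}, Theorem~\ref{Thm:Basin}\,(iii) holds at $t=0$. Estimate \eqref{uniform} contains all of \cite[Theorem 1.2]{BBDGV} for $m\le m_c$. Indeed, it gives the rate $\lambda$ in $\LL^q$ for $q>2d/(2d+a)$, which is the exponent $q_*$ of that paper, and in $\LL^2(|x|^{2\vartheta}{\rm d}x)$ for $0\le\vartheta<(2-m)/(1-m)$. It also gives the full rate $\lambda$ in $C^j$ and in relative error.

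\noindent(b) The earlier rates that we know of for $m\le m_c$ concern data lying below some profile $V_{D_1}$. Convergence without rate and without the lower bound in \eqref{trap} is due to \cite{DS}. For $m<m_*$ and $0<v_0\le V_{D_1}$, Fila, V\'azquez, Winkler and Yanagida \cite{FVWY} showed that tails $|x|^{-l}$ of $v_0-V_D$ with $2\beta+2<l<d+a/2$ give rates slower than $\lambda$. They also showed that perturbations of one strict sign cannot converge at a higher exponential rate than $\lambda$. The first condition in (H) is an averaged form of their endpoint $l=d+a/2$.

\noindent(c) Let $w_0=v_0/V_D$. The relative entropy of \cite{BBDGV} is comparable to $\int V_D^m\min\{|w_0-1|^2,|w_0-1|\}$. If it is finite, the Cauchy-Schwarz inequality gives $\int_{A_r}|v_0-V_D|\le C\,(r^{-a/2}+r^{-2})$, and also $\int_{A_r\cap\{w_0>2\}}v_0\le C\,r^{-2}$. If $v_0$ is bounded as well, (H) follows with $p=(d+2)/(2\beta)$. The restriction $p>p_*$ is the usual one for the smoothing effect \cite{Vaz}.

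\noindent(d) We exclude $m=m_*$, where $\lambda=0$; see \cite{BGV,FKW} for this case. We do not describe the inner profile of the threshold solutions, and we do not claim that the $\LL^1$ exponent in Theorem~\ref{Thm:Rate}\,(iii) is optimal. Constants depend on the solution and are not explicit.

\subsection*{Further comments}

The method of \cite{BBDGV} needs $v/V_D$ to be uniformly close to $1$, which fails here. We use an entropy only to identify the limit. The rates come from two maximum principles. The first one shows that the solution is bounded outside a ball of capacity $O(\ee^{-\omega t})$. The second one is applied outside this ball to the Newtonian potential of $v-V$, after removing a multipole expansion of the final state $u(T)$. The Hardy-Poincar\'e inequality is replaced by an explicit strict supersolution.

Several tools are borrowed. The scaling on annuli comes from \cite{BBDGV}, and barriers of the form used in Lemma~\ref{Lem:Unif}\,(i) appear in \cite{FVWY}. Comparison of Newtonian potentials was used to obtain rates for $m>m_c$ by Kim and McCann \cite{KM}. The monotonicity estimate of B\'enilan and Crandall \cite{BC} is used throughout.

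Section~\ref{Sec:Basic} collects the basic estimates, and Section~\ref{Sec:NoRate} identifies the limit. Section~\ref{Sec:Core} deals with the region near the origin. Theorems~\ref{Thm:Rate} and \ref{Thm:Opt} are proved in Section~\ref{Sec:Rate}, and Theorem~\ref{Thm:Basin} and its corollary in Section~\ref{Sec:Basin}. The Appendix treats $m=m_c$.

\section{Basic estimates}\label{Sec:Basic}

\subsection{Normalization and known results}

Let $b:=(1-m)/(2m)$. We replace $u$ by $b^\beta u$ and $D$ by $D/b$, and by scaling we assume that $R(0)=1$. From now on,
\[
\partial_\tau u=b\,\Delta u^m,\qquad\partial_tv=b\,\Delta v^m+\nabla\cdot(x\,v)\,,\qquad V_D=(D+|x|^2)^{-\beta},
\]
with $R=\ee^t$ and $T-\tau=\ee^{-\omega t}/\omega$. We often use the identities
\[
m\,b=\frac1{2\beta}\,,\qquad d-2\beta=2-a=\beta\,\omega\,,\qquad d-2-d\,m=\omega\,.
\]
Given a profile $V=V_D$, we write
\[
w:=\frac vV\,,\qquad h:=v-V\,,\qquad z:=v^m-V^m,\qquad\varphi:=v^{m-1}-|x|^2,\qquad f:=\varphi-D\,.
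\]
Then $\partial_th=\Delta(\alpha\,h)+\nabla\cdot(x\,h)$, where
\begin{equation}\label{alpha}
\alpha:=\frac{b\,z}h=\frac{D+|x|^2}{2\beta}\,\frac{w^m-1}{m\,(w-1)}\,,\qquad0<\alpha\le b\,(D+|x|^2)\,.
\end{equation}
We fix a smooth radial cut-off $0\le\chi\le1$, equal to $1$ in $B_1$ and to $0$ outside $B_2$, and put $\chi_r(x):=\chi(x/r)$. The following facts are known.

\smallskip\noindent(K1) \cite{HP} For $0\le u_0\in\LL^1_{\rm loc}$ there is a unique global solution. It is continuous in time and depends continuously on $u_0$ in $\LL^1_{\rm loc}$, and $\int_{B_r}u(\tau)\le C\,(\int_{B_{2r}}u_0+\tau^\beta r^{d-2\beta})$. Two solutions satisfy $\partial_\tau|u_1-u_2|\le b\,\Delta|u_1^m-u_2^m|$, and $\int(u_1-u_2)_+$ is non-increasing in time (see also \cite[Section 2.1]{BBDGV}).

\noindent(K2) \cite{BC,HP} The function $\tau\mapsto\tau^{-\beta}u(\tau,y)$ is non-increasing, that is, $b\,\Delta u^m\le\beta\,u/\tau$.

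\noindent(K3) \cite{BV} If $p>p_*$ and $\vartheta:=1/(2p-d\,(1-m))$, then for any $r>0$,
\[
u(\tau,y)\le C\,\tau^{-d\vartheta}\Big(\int_{B_r(y)}u_0^p\Big)^{2\vartheta}+C\,\Big(\frac\tau{r^2}\Big)^\beta.
\]

\noindent(K4) \cite{CD,LSU} Bounded local solutions have an interior H\"older modulus that depends only on their bound. They are smooth where they are positive.

\smallskip By (K2) and the strong maximum principle, a bounded solution is, at each time $\tau>0$, either positive everywhere or identically zero.

\subsection{Tails}

\begin{lemma}[Regularity on annuli]\label{Lem:Cell}
Given $M\ge1$ and $\sigma\in(0,1]$, there are $\varepsilon_0>0$ and constants $C_j$ with the following property. Let $r>0$ and $0\le D\le Mr^2$. Assume that $w\le M$ on $Q:=[t-\sigma,t]\times\{r/2\le|x|\le4r\}$, and that the mean $\varepsilon$ of $|w-1|$ on $Q$ is at most $\varepsilon_0$. Then $r^j\,|\nabla^j(w-1)|\le C_j\,\varepsilon$ on $A_r$ at time $t$, for all $j\ge0$.
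\end{lemma}

\begin{proof}
The map $v\mapsto r^{2\beta}v(t,rx)$ preserves the equation and sends $V_D$ to $V_{D/r^2}$, so we may take $r=1$. If $\varepsilon_0$ is small, (K4) gives $|w-1|\le1/2$ on a slightly smaller cylinder. There the equation is uniformly parabolic, and $\alpha$ has bounded derivatives in the interior. Interior estimates for the linear equation of $h$ then bound its derivatives by its $\LL^1$ norm.
\end{proof}

Assumption (H) is in force in the rest of the paper.

\begin{lemma}[Bounded time intervals]\label{Lem:Tail}
Let $0<t_1<t_2<\infty$. Then
\begin{equation}\label{tailL1}
\int_{A_r}|h(t)|\dx\le C\,r^{-a/2}\qquad\forall\;r\ge1\,,\ t\in[0,t_2]\,.
\end{equation}
The function $v$ is smooth and positive for $t>0$, and on $[t_1,t_2]\times\RR^d$,
\[
|f|+|x|\,|\nabla f|\le C\,\jb x^{a/2},\qquad|h|\le C\,\jb x^{-d-a/2}.
\]
For $\tau$ in compact subsets of $(0,\infty)$ we have $u(\tau,y)\le C\,\jb y^{-2\beta}$. If $a>0$, then $\int h(t)\dx$ is constant for $t\ge0$.
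\end{lemma}

\begin{proof}
Let $\psi:=(\jb x/r+r/\jb x)^{-N}$ with $N>d+|a|+2$. Then $\jb x\,|\nabla\psi|+\jb x^2\,|\Delta\psi|\le C\,\psi$ uniformly in $r$. By (K1) and \eqref{alpha}, $\frac{\rm d}{{\rm d}t}\int|h|\,\psi\le C\int|h|\,\psi$. Summing (H) over dyadic annuli gives $\int|h(0)|\,\psi\le C\,r^{-a/2}$, and \eqref{tailL1} follows.

The bound on $u$ is (K3) with $r=\jb y/2$, because the integral there is at most $C\,r^{d-2\beta p}$. By \eqref{tailL1}, the mean of $|w-1|$ on $A_r$ is $O(r^{a/2-2})$. In particular $v(t)\not\equiv0$, so $v$ is positive and smooth. Lemma~\ref{Lem:Cell} gives the pointwise bounds. Finally, $|\frac{\rm d}{{\rm d}t}\int h\,\chi_r|\le C\int_{A_r}|h|$, which tends to $0$ as $r\to\infty$ if $a>0$.
\end{proof}

\subsection{Estimates that are uniform in time}

The equation can be written as $\partial_tv=-\frac12\,\nabla\cdot(v\,\nabla\varphi)$, or as $\PP\varphi=0$ with
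\[
\PP\psi:=2\beta\,\partial_t\psi-(|x|^2+\varphi)\,\Delta\psi+\beta\,(2x+\nabla\varphi)\cdot\nabla\psi\,.
\]
We regard $\PP$ as a linear operator. On compact time intervals in $(0,\infty)$, $\ee^{Ct}\jb x^N$ is a supersolution if $C$ is large. Hence the maximum principle holds in exterior domains for functions of polynomial growth. Let $\PP_0$ be the operator obtained by setting $\varphi=0$ in the coefficients. Then
\begin{equation}\label{P0}
\PP_0\big(\ee^{-\nu t}|x|^\ell\big)=\big(\ell\,(a-\ell)-2\beta\nu\big)\,\ee^{-\nu t}|x|^\ell.
\end{equation}

\begin{lemma}[Exterior comparison]\label{Lem:Ext}
Let $\gamma\ge0$, $\sigma>0$, $t_0>0$ and $\rho(t):=\ee^{-\gamma t}$. Assume that $|\varphi|+|x|\,|\nabla\varphi|\le C\,|x|^2(\rho/|x|)^\sigma$ for $t\ge t_0$ and $|x|\ge C\rho$. Let $L$ be large enough and $D'\ge0$. If
\[
|\varphi-D'|\le C\,\ee^{-\lambda t}\,|x|^{a/2}
\]
on the parabolic boundary of $\{t\ge t_0,\ |x|\ge L\rho(t)\}$, then the same bound, with another constant, holds in this set.
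\end{lemma}

\begin{proof}
In this set, $\psi:=\ee^{-\lambda t}|x|^{a/2}\big(2-(L\rho/|x|)^\sigma\big)$ is comparable to $\ee^{-\lambda t}|x|^{a/2}$. By \eqref{P0},
\[
\PP\psi\ge\big((2\beta\gamma\sigma+\sigma^2)\,L^\sigma-C\big)\,(\rho/|x|)^\sigma\,\ee^{-\lambda t}|x|^{a/2},
\]
with $C$ independent of $L$. This is positive for large $L$. We compare $\pm(\varphi-D')$ with a multiple of $\psi$.
\end{proof}

\begin{lemma}[Uniform bounds]\label{Lem:Unif}
Let $m\ne m_*$.
\begin{enumerate}
\item[(i)] If $a>0$ and $a/2<\ell<a$, then $\varphi\ge-K\,\ee^{-\ell(a-\ell)t/(2\beta)}\,|x|^\ell$ for $t\ge1$, for some $K>0$.
\item[(ii)] There is $r_1$ such that $|f|+|x|\,|\nabla f|\le C\,|x|^{a/2}$ and $|w-1|\le C\,|x|^{a/2-2}$ for $|x|\ge r_1$, $t\ge3$.
\item[(iii)] $v\le C\,(|x|^{-2\beta}+|x|^{-d})$ for $t\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Call $\psi$ the right hand side. By Lemma~\ref{Lem:Tail}, $\varphi>\psi$ at $t=1$ if $K$ is large, and $\varphi>\psi$ for large $|x|$ on bounded time intervals. Consider a first contact point. Since $|x|^2+\varphi=v^{m-1}>0$, we have $x\ne0$ and $\theta:=-\psi/|x|^2\in(0,1)$. As $\nabla\varphi=\nabla\psi$ and $\Delta\varphi\ge\Delta\psi$ there,
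\[
2\beta\,\partial_t\varphi\ge\ell\,|\psi|\,\big[(1-\theta)(a-\ell)+\theta\,\beta\,(2-\ell)\big]>\ell\,(a-\ell)\,|\psi|=2\beta\,\partial_t\psi\,.
\]
This is impossible.

(ii) We claim that $w$ is bounded for large $|x|$, and that the mean of $|w-1|$ on $A_r$ tends to $0$ as $r\to\infty$, both uniformly for $t\ge1$. If $a<0$, then $\varphi\to D$ at infinity. So $\varphi$ is bounded for $t\ge1$ by the maximum principle, and the claim follows. If $a>0$, then (i) gives $w\le1+C\,|x|^{\ell-2}$ for large $|x|$. Given $\varepsilon>0$, dominated convergence provides $D'>D$ with $\int(V_{D'}-v(1))_+\le\varepsilon$, and (K1) preserves this bound. The mean of $(1-w)_+$ on $A_r$ is therefore at most $C_{D'}\,r^{-2}+C\,\varepsilon\,r^{a-2}$, which proves the claim.

By Lemma~\ref{Lem:Cell}, $|\varphi|+|x|\,|\nabla\varphi|=o(|x|^2)$ at infinity, uniformly for $t\ge2$. Hence $\PP|x|^{a/2}=(a^2/4+o(1))\,|x|^{a/2}>0$ for $|x|\ge r_1$, if $r_1$ is large. Comparison gives $|f|\le C\,|x|^{a/2}$ there for $t\ge2$. Lemma~\ref{Lem:Cell} gives the gradient bound, after increasing $r_1$.

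(iii) For $|x|\ge r_1$ we use (ii). If $r_1\ee^3\le|y|\le r_1\ee^t$, choose $t'\in[3,t]$ with $|y|=r_1\ee^{t'}$, and let $\tau'$ be the corresponding time. By (K2) and (ii),
\[
u(\tau,y)\le C\,u(\tau',y)\le C\,\ee^{-dt'}\le C\,|y|^{-d}.
\]
The final bound also holds for $|y|\le r_1\ee^3$, since $u$ is bounded. It is equivalent to $v\le C\,|x|^{-d}$.
\end{proof}

\subsection{The final state}

\begin{lemma}[Flux estimate]\label{Lem:Flux}
For $t\ge1$ and $r>0$ we have $v_T\le C\,v$ and
\[
\int|v-v_T|\,\chi_r\dx\le C\,r^{d-2}\sup_{A_r}v(t)^m+C\,\ee^{-\omega t}\int v_T\,\chi_r\dx\,.
\]
\end{lemma}

\begin{proof}
By (K2), $v\ge(\tau/T)^\beta\,v_T$. Hence $v_T\le C\,v$ and $(v_T-v)_+\le C\,\ee^{-\omega t}v_T$. It remains to bound
\[
\int(v-v_T)\,\chi_r\dx=-\,b\int_\tau^T\!\!\int u^m\,\Delta\chi_{rR(\tau)}\,{\rm d}y\,{\rm d}\tau'.
\]
By (K2) again, this is at most $C\,(T-\tau)\,(rR)^{d-2}R^{-dm}\sup_{A_r}v(t)^m$, and $(T-\tau)\,R^{d-2-dm}=1/\omega$.
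\end{proof}

\section{Convergence without rate}\label{Sec:NoRate}

\begin{proposition}\label{Prop:Conv}
Under the assumptions of Theorem~{\rm\ref{Thm:Rate}}, $\mu$ is finite, $D_\infty$ is well defined, and $v(t)/V_{D_\infty}\to1$ uniformly on $\{|x|\ge\delta\}$ for any $\delta>0$.
\end{proposition}

\begin{proof}
The relative entropy may be infinite, so we truncate it. With $\Theta(s):=\tanh^3s$, let
\[
\mathcal F(t):=\int_{\RR^d}\int_{v(t,x)}^{V_D(x)}\Theta\big(s^{m-1}-V_D(x)^{m-1}\big)\,{\rm d}s\dx\,.
\]
The inner integral lies between $0$ and $|h|\,|\Theta(f)|$. By Lemma~\ref{Lem:Tail}, this is $O(\jb x^{-d-|a|/2})$ for either sign of $a$. Likewise, the flux of $\Theta(f)\,v\,\nabla f$ through $\partial B_r$ is $O(r^{-|a|/2})$. Thus, for $t>0$, $\mathcal F$ is finite and
\[
\mathcal F'(t)=-\frac12\int v\,\Theta'(f)\,|\nabla f|^2\dx\,.
\]
In $B_2$ the inner integral is at least $c\,(v-2V_D)_+$. Hence $\int v_T\,\chi\le C\int_{B_2}v\le C$ for $t\ge1$, and $t\to\infty$ gives $\mu<\infty$.

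Let $t_n\to\infty$. By Lemma~\ref{Lem:Unif}\,(iii) and (K4), a subsequence of $v(t_n+\cdot)$ converges locally uniformly on $\RR\times(\RR^d\setminus\{0\})$ to a continuous function $\bar v$. By Lemma~\ref{Lem:Unif}\,(ii), $\bar v\not\equiv0$. On $\{\bar v>0\}$ the convergence is smooth. Since $\mathcal F'$ is integrable on $(1,\infty)$, we have $\nabla\Theta(\bar f)=0$ on this set. So $\nabla\bar f=0$ there, and then $\partial_t\bar v=0$ by the equation.

On a component of $\{\bar v>0\}$ we thus have $\bar v=(\bar D+|x|^2)^{-\beta}$ with $\bar D$ constant. This function does not tend to $0$ at any finite point, so the component is also closed. Therefore $\bar v=V_{\bar D}$ everywhere, and $\bar D\ge0$.

If $a<0$, Lemma~\ref{Lem:Unif}\,(ii) forces $\bar D=D$. Let $a>0$. By Lemma~\ref{Lem:Flux} and $V_{\bar D}\le V_0$,
\[
\limsup_{n\to\infty}\Big|\int v(t_n)\,\chi_r\dx-\mu\Big|\le C\,r^{d-2-2\beta m}=C\,r^{2-a}.
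\]
By Lemma~\ref{Lem:Unif} and dominated convergence, $\int h(t_n)\,(1-\chi_r)\to\int(V_{\bar D}-V_D)\,(1-\chi_r)$. Since $\int h$ is conserved, letting $r\to0$ gives $\int(v_0-V_{\bar D})=\mu$. This equation has at most one solution, so the limit does not depend on the sequence. Uniformity at infinity follows from Lemma~\ref{Lem:Unif}\,(ii).
\end{proof}

If $a>0$, then (H) holds for every $D>0$. So whenever $D_\infty>0$, we may and do take $D=D_\infty$.

\begin{lemma}[Lower bound]\label{Lem:Low}
If $D_\infty>0$, then $\sup_{B_1}z_-(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By (K2), $\Delta v^m\le C\,\ee^{-\omega t}v$ for $t\ge1$. Fix $\delta\in(0,1)$ and $t\ge3$. Let $z_0$ be the minimum of $v(t)^m$ on $\partial B_\delta$, and let $\zeta:=z_0-K\,\ee^{-\omega t}(\delta^2-|x|^2)$. At a negative minimum of $v^m-\zeta$ in $B_\delta$ we would have
\[
2d\,K\,\ee^{-\omega t}\le\Delta v^m\le C\,\ee^{-\omega t}z_0^{1/m}.
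\]
This is false if $K=K(\delta)$ is large. Hence $v^m\ge z_0-K\,\ee^{-\omega t}$ in $B_\delta$. We let $t\to\infty$, using Proposition~\ref{Prop:Conv}, and then $\delta\to0$.
\end{proof}

\section{The solution near the origin}\label{Sec:Core}

In this section $D_\infty>0$, and $t$ is so large that $v\ge V/2$ in $B_1$. The function $z$ solves
\begin{equation}\label{eqz}
\partial_tz=\frac{v^{m-1}}{2\beta}\,\Delta z+x\cdot\nabla z+d\,m\,z+q\,,\qquad q:=\frac{v^{m-1}-V^{m-1}}{2\beta}\,\Delta V^m.
\end{equation}
Since $d>2\beta$, the function $b\,\Delta V^m=-\nabla\cdot(x\,V)$ lies between two negative constants in $B_1$. So in $B_1$, $q$ has the sign of $z$, and $|q|$ is comparable to $\min\{1,|z|\}$. We shall use the function
\begin{equation}\label{G}
G(x):=|x|^{2-d}+|x|^{5/2-d}.
\end{equation}
For $0<|x|\le1$ it satisfies $\Delta G\le-\frac18\,|x|^{-3/2}\,G$ and $x\cdot\nabla G+d\,m\,G\le(-\omega+|x|^{1/2})\,G$.

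\begin{lemma}[Two-sided estimate]\label{Lem:Core}
Let $0\le\nu\le\omega$. Assume that for every $\delta>0$, $|z|\le C_\delta\,\ee^{-\nu t}$ for $\delta\le|x|\le1$ and large $t$. Then, for large $t$,
\begin{equation}\label{up}
z\le C\,\big(\ee^{-\nu t}+\ee^{-\omega t}\,|x|^{2-d}\big)\qquad\mbox{in }B_1\,.
\end{equation}
If $\nu>0$, then also $z\ge-C\,\ee^{-\nu t}$ in $B_1$. If $\nu>0$ and $\mu>0$, then $z\ge c\,\ee^{-\omega t}|x|^{2-d}-C\,\ee^{-\nu t}$ for $\ee^{-t}\le|x|\le1$.
\end{lemma}

\begin{proof}
It is enough to work in $B_\rho$ for one small $\rho$. Let $\eta:=K\,\ee^{-\nu t}(2\rho^2-|x|^2)$. In $B_\rho$,
\[
\Delta\eta\le-\,d\,\rho^{-2}\,\eta\,,\qquad|\partial_t\eta|+|x\cdot\nabla\eta|+d\,m\,\eta\le C_1\,\eta\,,
\]
where $C_1$ does not depend on $\rho$ or $K$.

\smallskip{\sl Upper bound.} Take $K=1/(2\rho^2)$ if $\nu=0$, and $K$ large if $\nu>0$. For large $t$ we then have $\eta\le1$ in $B_\rho$ and $z<\eta$ on $\partial B_\rho$. The function
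\[
M(t):=\max_{|x|\le\rho}\frac{(z-\eta)_+}G
\]
is locally Lipschitz. By Lemma~\ref{Lem:Unif}\,(iii), $z/G\le C\,|x|^\omega$. Together with Proposition~\ref{Prop:Conv}, this shows that $M(t)\to0$.

If $M(t)>0$, the maximum is attained at a point with $0<|x|<\rho$. Set $\zeta:=M\,G(x)$. At this point,
\[
z=\eta+\zeta\,,\qquad\nabla z=\nabla\eta+M\,\nabla G\,,\qquad\Delta z\le\Delta\eta+M\,\Delta G\,,
\]
and $v^{m-1}\ge c\,(1+\zeta)^{-(1-m)/m}$. We insert this in \eqref{eqz} to estimate $\partial_t(z-\eta)$. The terms involving $\eta$ and $q$ add up to at most
\[
-\,c\,\rho^{-2}\,v^{m-1}\eta+C_1\,\eta+C\min\{1,\eta+\zeta\}\,.
\]
If $\zeta\le1$, then $v^{m-1}\ge c$, and this is at most $C\zeta$ provided $\rho$ is small. If $\zeta\ge1$, it is at most $C$. Hence, for almost every $t$ with $M(t)>0$,
\begin{equation}\label{Mprime}
\frac{M'}M\le-\,\omega+|x|^{1/2}+\frac C{1+\zeta}-c\,|x|^{-3/2}\,(1+\zeta)^{-(1-m)/m},
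\end{equation}
with $c$ and $C$ independent of $\rho$.

If $(1+\zeta)^{(1-m)/m}\le1/|x|$, the last term is at most $-c\,\rho^{-1/2}$, so $M'/M\le-\omega$ for small $\rho$. Otherwise $1+\zeta>|x|^{-m/(1-m)}\ge2$. Then $1\le\zeta\le2M\,|x|^{2-d}$, so that $|x|^{d-2}\le2M$. The two middle terms of \eqref{Mprime} are then bounded by $C\,M^\sigma$ for some $\sigma>0$. In both cases,
\[
M'\le-\,\omega\,M+C\,M^{1+\sigma}.
\]
Since $M\to0$, we first get $M\le C\,\ee^{-\omega t/2}$. So $M^\sigma$ is integrable, and $M\le C\,\ee^{-\omega t}$. This proves \eqref{up}.

\smallskip{\sl Lower bounds.} Let $\nu>0$, and now let $\zeta:=A\,\ee^{-\omega t}|x|^{2-d}$. This function is harmonic for $x\ne0$ and satisfies $\partial_t\zeta=x\cdot\nabla\zeta+d\,m\,\zeta$. We take either $A=0$ and the domain $B_\rho$ or, if $\mu>0$, $0<A\le1$ and the domain $\ee^{-t}\le|x|\le\rho$. We claim that $z>\zeta-\eta$ for $t\ge t_0$.

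Choose $K$ such that $\eta>|z|+\ee^{-\omega t}\rho^{2-d}$ on $\partial B_\rho$ for $t\ge t_0$, and $\eta(t_0)>z_-(t_0)$ in $B_\rho$. By the assumption and Lemma~\ref{Lem:Low}, we can do this with $K\ee^{-\nu t_0}$ as small as we wish, if $t_0$ is large. On $|x|=\ee^{-t}$, that is on $|y|=1$, we have $\zeta=A\,\ee^{dmt}$ and $z=\ee^{dmt}(u^m-U_{D,T}^m)$. If $\mu>0$, then $u^m-U_{D,T}^m\to u(T)^m>0$ uniformly on $|y|=1$. So the claim holds on the parabolic boundary if $t_0$ is large and $A$ is small.

At a first contact point, \eqref{eqz} gives
\[
0\ge\partial_t(z-\zeta+\eta)\ge\frac d{2\beta\rho^2}\,v^{m-1}\eta-C_1\,\eta+q\,.
\]
If $z\le1$, then $v^{m-1}\ge c$, and $q\ge-C\eta$ because $z\ge-\eta$. The right hand side is then positive for small $\rho$. If $z\ge1$, then $q\ge c>C_1\eta$. Both cases are impossible.
\end{proof}

The lemma always applies with $\nu=0$. Define the radius of the {\sl core\/} by
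\[
r_c(t):=\ee^{-\omega t/(d-2)}.
\]
By \eqref{up} and Lemmas~\ref{Lem:Unif} and \ref{Lem:Low}, for large $t$,
\begin{equation}\label{outcore}
c\le w\le C\qquad\mbox{for }|x|\ge r_c\,.
\end{equation}
In the original variables, \eqref{up} reads $u^m\le C\,(R^{-dm}+|y|^{2-d})$ for $|y|\le R$. Letting $\tau\to T$, we get
\begin{equation}\label{uT}
u(T,y)\le C\,\jb y^{-(d-2)/m}=C\,\jb y^{-d-\omega/m}.
\end{equation}
In particular $v_T\le C\,(r_c/|x|)^{d+\omega/m}$. With \eqref{outcore} and Lemma~\ref{Lem:Flux} for $r=2r_c$, this gives
\begin{equation}\label{core}
\int_{B_{2r_c}}\big(|v-v_T|+V\big)\dx+\int_{|x|\ge r_c}v_T\dx\le C\,\ee^{-\omega t}.
\end{equation}

\section{Convergence with rates}\label{Sec:Rate}

\subsection{Potentials and linearization}

By Lemma~\ref{Lem:Tail} and $2\beta>2$, the potential $\NN[u(\tau)]$ is finite for $\tau>0$ and vanishes at infinity. For $0<\tau<\tau'$,
\begin{equation}\label{pot}
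\NN[u(\tau)]-\NN[u(\tau')]=b\int_\tau^{\tau'}u^m\,{\rm d}s\,,
\end{equation}
because both sides have the same Laplacian and vanish at infinity. Note also that $\NN[v(t)](x)=R^{d-2}\,\NN[u(\tau)](Rx)$.

We recall two standard facts for functions with $|g|\le C\,\jb y^{-d-s}$. If $2-d<s<0$, then $|\NN[g]|\le C\,\jb y^{2-d-s}$. If $s>0$ is not an integer, a Taylor expansion of $\Gamma$ gives, for $|y|\ge1$,
\begin{equation}\label{multi}
\NN[g](y)=\sum_{|\iota|<s}\frac{(-1)^{|\iota|}}{\iota!}\Big(\int\xi^\iota g(\xi)\,{\rm d}\xi\Big)\,\partial^\iota\Gamma(y)+O(|y|^{2-d-s})\,.
\end{equation}

Let $D>0$. By \eqref{pot}, the potential of $h$ solves $\partial_tY=\cA_tY$, where
\[
\cA_t:=\alpha(t,x)\,\Delta+x\cdot\nabla+(d-2)\,.
\]
Let $\cA$ be the linearized operator, obtained by replacing $\alpha$ by $(D+|x|^2)/(2\beta)$.

\begin{lemma}[A strict supersolution]\label{Lem:Psi}
There is a smooth function $\Psi$, comparable to $\jb x^{2-d-a/2}$, such that $\jb x^2\,|\Delta\Psi|\le C\,\Psi$ and
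\[
(\cA+\lambda)\,\Psi\le-\,c_0\,\jb x^{-1/2}\,\Psi\qquad\mbox{for some }c_0>0\,.
\]
\end{lemma}

\begin{proof}
For $\Psi_j:=(D+|x|^2)^{-j}$ we compute
\begin{equation}\label{Psij}
\cA\Psi_j=\mathsf A(j)\,\Psi_j-\mathsf B(j)\,D\,\Psi_{j+1}\,,\quad\mathsf A(j):=\frac{(2j-d+2)(2j-2\beta)}{2\beta}\,,\quad\mathsf B(j):=\frac{2j\,(j+1-\beta)}\beta\,.
\end{equation}
Let $2k:=d-2+a/2>0$. Then
\[
\mathsf A(k)=-\lambda\,,\qquad\mathsf A\big(k+\tfrac14\big)=-\lambda+\frac1{8\beta}\,,\qquad\mathsf B(k)=\frac{2k}\beta\Big(1-\frac a4\Big)>0\,.
\]
For $\Psi:=\Psi_k-\varepsilon\,\Psi_{k+1/4}$ we obtain
\[
(\cA+\lambda)\,\Psi=-\frac\varepsilon{8\beta}\,\Psi_{k+1/4}-\mathsf B(k)\,D\,\Psi_{k+1}+\varepsilon\,\mathsf B\big(k+\tfrac14\big)\,D\,\Psi_{k+5/4}\,.
\]
If $\varepsilon$ is small, the second term absorbs the third, and $\Psi\ge\Psi_k/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Rate} when $D_\infty>0$}\label{Sec:Main}

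{\sl Step 1: removing the final state.} Choose a non-integer $s$ with
\[
\frac{(d-2)\,\omega}{d\,m}<s<\frac\omega m\,.
\]
By \eqref{uT}, the expansion \eqref{multi} applies to $g=u(T)$. Let $H(y)$ be the sum in \eqref{multi}. It is harmonic for $y\ne0$ and independent of time. Hence
\[
Y(t,x):=\NN[h(t)](x)-R^{d-2}\,H(Rx)
\]
satisfies $-\Delta Y=h$ and $\partial_tY=\cA_tY$ for $x\ne0$. We work in the set
\[
\Omega:=\{t\ge t_0\,,\ |x|\ge3\,r_c(t)\}\,.
\]

At any fixed time, $Y=O(|x|^{2-d-a/2})$ at infinity. If $a<0$, this follows from Lemma~\ref{Lem:Tail} and $H=O(|y|^{2-d})$. If $0<a<2$, then $\int h=\mu$ by the definition of $D_\infty$. So \eqref{multi} gives $\NN[h]=\mu\,\Gamma+O(|x|^{2-d-a/2})$, while $H=\mu\,\Gamma+O(|y|^{1-d})$.

On the lateral boundary of $\Omega$ we have $|Y|\le C$. To see this, write
\[
Y=\NN[v-v_T-V]+R^{d-2}\,\big(\NN[u(T)]-H\big)(Rx)\,.
\]
In the first term, $B_{2r_c}$ contributes at most $C\,r_c^{2-d}\ee^{-\omega t}=C$, by \eqref{core}. Outside $B_{2r_c}$, the three functions are bounded by $C\,\jb x^{-2\beta}$, by \eqref{outcore} and $v_T\le Cv$. Since $R\,r_c=\ee^{dmt/(d-2)}$, the second term is at most
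\[
C\,r_c^{2-d}\,(R\,r_c)^{-s}\le C\,r_c^{2-d}\,\ee^{-\omega t}=C\,.
\]

\smallskip{\sl Step 2: the barrier.} Let $\Phi:=\Psi+\varepsilon\,\chi\,G$, with $G$ as in \eqref{G}. We show that $(\cA_t+\lambda)\,\Phi\le0$ in $\Omega$ for suitable $\varepsilon$ and $t_0$.

By \eqref{alpha} and \eqref{outcore}, $\alpha$ is comparable to $\jb x^2$ in $\Omega$. So there is $\delta_0>0$ such that, in $\Omega$,
\[
(\cA_t+\lambda)(\chi G)\le-\,c\,|x|^{1/2-d}\quad\mbox{if }|x|\le\delta_0\,,\qquad(\cA_t+\lambda)(\chi G)\le C\,\mathbf 1_{B_2}\quad\mbox{if }|x|\ge\delta_0\,.
\]
First fix $\varepsilon$ such that $\varepsilon\,C\,\mathbf 1_{B_2}\le\frac12\,c_0\,\jb x^{-1/2}\Psi$. Since $(\cA_t+\lambda)\Psi$ is bounded in $\Omega$, we can next fix $\delta<\delta_0$ such that $(\cA_t+\lambda)\Phi\le0$ for $|x|\le\delta$. For $|x|\ge\delta$ we have $|(\cA_t-\cA)\Psi|\le C\,|w-1|\,\Psi$. By Proposition~\ref{Prop:Conv} and Lemma~\ref{Lem:Unif}\,(ii), $\jb x^{1/2}\,|w-1|\to0$ uniformly in this region. So Lemma~\ref{Lem:Psi} gives the inequality for $|x|\ge\delta$ if $t_0$ is large.

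\smallskip{\sl Step 3: comparison.} Since $\kappa\le\lambda$, the function $\ee^{-\kappa t}\Phi$ is a supersolution of $\partial_tY=\cA_tY$ in $\Omega$. Since $\kappa\le\omega$, on the lateral boundary it is at least $c\,\ee^{-\omega t}r_c^{2-d}=c$. By Step 1, a multiple of it dominates $|Y|$ on the parabolic boundary. Moreover $Y\to0$ at infinity, locally uniformly in $t$. The maximum principle yields
\[
|Y|\le C\,\ee^{-\kappa t}\,\Phi\qquad\mbox{in }\Omega\,.
\]

\smallskip{\sl Step 4: conclusion.} Fix any $\delta>0$. After scaling $A_r$ to $A_1$, the equation for $Y$ is uniformly parabolic for $r\ge\delta$ and large $t$. By Lemma~\ref{Lem:Cell}, its coefficients have bounded derivatives. Interior estimates give $|\nabla^jY|\le C\,\ee^{-\kappa t}|x|^{2-d-a/2-j}$ for $|x|\ge\delta$. Since $h=-\Delta Y$, this proves (i).

Lemma~\ref{Lem:Core} now applies with $\nu=\kappa$ and gives the pointwise bounds in (ii). For $2r_c\le|x|\le1$ we have $|h|\le C\,|z|$ by \eqref{outcore}. Integrating the bounds on $z$ and adding \eqref{core}, we obtain the $\LL^1$ estimate.\qed

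\subsection{Proof of Theorem~\ref{Thm:Rate} when $D_\infty=0$}

Here $0<a<2$ and $V=V_0$. Set
\[
s:=\sqrt{1-a/2}\,,\qquad\ell:=2\,(1-s)\in(a/2,a)\,,\qquad\gamma:=(1-s)^2/\beta\,,\qquad\rho(t):=\ee^{-\gamma t}.
\]
Then $\ell\,(a-\ell)/(2\beta)=\gamma\,(2-\ell)$, so Lemma~\ref{Lem:Unif}\,(i) reads $\varphi\ge-K\,|x|^2(\rho/|x|)^{2-\ell}$. Hence there is $L_0$ such that $w-1\le C\,(\rho/|x|)^{2-\ell}$ for $|x|\ge L_0\rho$. As $\ell<a$,
\[
\int_{|x|\ge L_0\rho}h_+\dx\le C\,\rho^{2-a}.
\]
Note that $\rho^{2-a}=\ee^{-(1-s)^2\omega t}\ge\ee^{-\omega t}$. With $\tilde\chi:=\chi_{L_0\rho}$, Lemma~\ref{Lem:Flux} gives $\int\tilde\chi\,(|v-v_T|+V_0)\le C\,\rho^{2-a}$. Since $\int(h-v_T)=0$,
\[
\int(1-\tilde\chi)\,(h_-+v_T)=\int(1-\tilde\chi)\,h_++\int\tilde\chi\,(h-v_T)\le C\,\rho^{2-a}.
\]
These three bounds prove the $\LL^1$ estimate in (iii).

They also show that the mean of $|w-1|$ on $A_r$ is at most $C\,(\rho/r)^{2-a}$ for $r\ge2L_0\rho$. By Lemma~\ref{Lem:Cell}, the hypothesis of Lemma~\ref{Lem:Ext} holds with $\sigma=2-a$. On $|x|=L\rho$ we have $|\varphi|\le C\rho^2\le C\,\ee^{-\lambda t}|x|^{a/2}$, because
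\[
\gamma\,\Big(2-\frac a2\Big)=\frac{(1-s)^2(1+s^2)}\beta\ge\frac{(1-s^2)^2}{2\beta}=\lambda\,.
\]
At the initial time we use Lemma~\ref{Lem:Tail}. Lemma~\ref{Lem:Ext} with $D'=0$ gives $|\varphi|\le C\,\ee^{-\lambda t}|x|^{a/2}$ for $|x|\ge L\rho$. By Lemma~\ref{Lem:Cell}, (i) follows with the rate $\lambda$.\qed

\subsection{Proof of Theorem~\ref{Thm:Opt}}

{\sl Case $\lambda\le\omega$.} Take a bounded datum with $v_0=V_D+|x|^{-d-a/2}$ for large $|x|$. Fix $0\le\xi\in C_c^\infty((1,2))$, $\xi\not\equiv0$, and let
\[
\psi_n(x):=\frac1n\,|x|^{a/2}\,\xi\Big(\frac{\log|x|}n\Big)\,,\qquad I_n(t):=\int\big(v(t)-V_D\big)\,\psi_n\dx\,.
\]
For large $n$, $I_n(0)$ is a positive constant independent of $n$. We have
\[
I_n'=\int(v-V_D)\,(\alpha\,\Delta\psi_n-x\cdot\nabla\psi_n)\dx\,,
\]
and $\alpha/|x|^2\to1/(2\beta)$ at infinity for each $t>0$. On $\{\ee^n\le|x|\le\ee^{2n}\}$,
\[
\frac{|x|^2}{2\beta}\,\Delta\psi_n-x\cdot\nabla\psi_n=-\,\lambda\,\psi_n+O\big(n^{-2}|x|^{a/2}\big)\,.
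\]
By \eqref{alpha} and \eqref{tailL1}, $I_n'+\lambda I_n\to0$ for each $t>0$, boundedly on bounded intervals. Hence $I_n(t)-\ee^{-\lambda t}I_n(0)\to0$, and
\[
\limsup_{|x|\to\infty}\,|x|^{d+a/2}\,|v(t,x)-V_D(x)|\ge c\,\ee^{-\lambda t}\qquad\forall\;t>0\,.
\]
Replacing $V_D$ by $V_{D_\infty}$ does not change the left hand side.

{\sl Case $\omega<\lambda$.} If $\mu>0$ and $D_\infty>0$, the last estimate of Theorem~\ref{Thm:Rate}\,(ii) gives $v(t,x)-V(x)\ge c\,\ee^{-\omega t}$ at any fixed small $x\ne0$, for large $t$. It remains to find such data.

Let $v_0$ be a constant $S$ in $B_1$, zero in $B_r\setminus B_1$, and $V_D$ outside $B_r$. If $u_1$ is the solution with datum $\mathbf 1_{B_1}$, then $u(\tau)\ge S\,u_1(S^{m-1}\tau)$. So $\mu>0$ for large $S$, whatever $r$ is. If $a<0$, then $D_\infty=D>0$. If $a>0$, we take $r$ so large that $\int(v_0-V_0)<0$, which is possible since $V_0\notin\LL^1$. Then $\int(V_{D_\infty}-V_0)<0$, so $D_\infty>0$.\qed

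\section{The basin of attraction}\label{Sec:Basin}

\subsection{Convexity of the flow for potentials}

\begin{lemma}\label{Lem:Conv}
Let $u$, $u_1$, $u_2$ be solutions bounded by $C\,\jb y^{-2\beta}$ on $[\tau_1,\tau_2]\subset(0,\infty)$. Let $\theta\in[0,1]$ and $K\ge0$. If
\[
\NN[u]\le\theta\,\NN[u_1]+(1-\theta)\,\NN[u_2]+K
\]
at time $\tau_1$, then this holds on $[\tau_1,\tau_2]$.
\end{lemma}

\begin{proof}
Let $W$ be the right hand side minus the left hand side. It tends to $K$ at infinity, uniformly in time. Suppose that $W+\varepsilon\,(\tau-\tau_1)$ has a negative minimum for some $\varepsilon>0$. At that point $\partial_\tau W\le-\varepsilon$ and $\Delta W=u-\theta u_1-(1-\theta)u_2\ge0$. By \eqref{pot} and the concavity of $s\mapsto s^m$,
\[
\partial_\tau W=b\,\big(u^m-\theta\,u_1^m-(1-\theta)\,u_2^m\big)\ge0\,,
\]
a contradiction.
\end{proof}

We also need the lemma from $\tau_1=0$, for data satisfying (H). We may assume that $p<d/2$, and (H) gives $u_0\in\LL^p(\RR^d)$. If $u_0$ is bounded, $\NN[u_0]$ is therefore continuous and vanishes at infinity. Then \eqref{pot} and the proof above extend to $\tau_1=0$. For unbounded data we use only two cases. Either $u_1=u_2=U_{D',T}$, and we truncate $u_0$ at height $n$. Or $u_0=\theta\,u_1(0)+(1-\theta)\,u_2(0)$, and we truncate $u_1(0)$ and $u_2(0)$. In both cases the conclusion follows by monotone convergence.

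The following elementary facts will be used.

\smallskip\noindent(N1) If $0<D''<D'$, then $\NN[V_{D''}-V_{D'}]\ge c\,\jb x^{2-d}$.

\noindent(N2) If $0\le g\le C\,\jb x^{-d-\sigma}$ with $\sigma>0$, then $\NN[g]\le C\,\jb x^{2-d}$. If functions $g_n$ obey the same bound and $g_n\to0$ a.e., then $\jb x^{d-2}\,\NN[g_n]\to0$ uniformly.

\smallskip For (N2), the region $|x'-x|\ge\jb x/2$ contributes at most $C\,\jb x^{2-d}\|g_n\|_1$. The rest is $O(\jb x^{2-d-\sigma})$ and tends to $0$ locally uniformly. Finally, Lemma~\ref{Lem:Tail} gives, for each $t>0$,
\begin{equation}\label{excess}
\big(v(t)-V_{D/2}\big)_+\le C\,\jb x^{-d-|a|/2}.
\end{equation}
Indeed, if $a<0$, then $f\to0$ at infinity and the left hand side has compact support. By Lemma~\ref{Lem:Unif}\,(ii), $C$ is uniform over any set of times $t\ge3$ on which $\|v(t)\|_\infty$ is bounded.

\subsection{Proof of Theorem~\ref{Thm:Basin}}

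We introduce one more property:
\[
{\rm(v)}\qquad\limsup_{t\to\infty}\big\|\NN[v(t)]\big\|_\infty<\infty\,.
\]
Clearly (i) implies (ii), and (iii) implies (v) by Lemma~\ref{Lem:Conv}.

\smallskip{\sl {\rm(ii)} implies {\rm(iii)}.} Let $\|v(t_n)\|_\infty\le C$ with $t_n\to\infty$. Since $V_0$ is unbounded, $D_\infty>0$, and we take $D=D_\infty$. By Proposition~\ref{Prop:Conv} and \eqref{excess}, (N2) applies to $g_n=(v(t_n)-V_{D/2})_+$. By (N1), $\NN[v(t_n)]\le\NN[V_{D/4}]$ for large $n$.

\smallskip{\sl {\rm(v)} implies {\rm(i)}.} Let $\tau$, $\tau'$ correspond to $t$, $t+1$, with $t$ large. By (K2) and \eqref{pot},
\[
(\tau'-\tau)\,u(\tau')^m\le C\int_\tau^{\tau'}u^m\,{\rm d}s\le C\,\NN[u(\tau)]\le C\,R(\tau)^{2-d}.
\]
Since $\tau'-\tau=c\,R(\tau)^{-\omega}$, this means that $v(t+1)\le C$. Consequently $D_\infty>0$, and $\mu=0$ because $v_T\le C\,v$. By (K4) and Proposition~\ref{Prop:Conv}, $w\to1$ uniformly on $\RR^d$.

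We now repeat Section~\ref{Sec:Main} in the whole space, with $H=0$ and $\Phi=\Psi$. There is no lateral boundary, so $\kappa$ can be replaced by $\lambda$. We get $|\NN[h]|\le C\,\ee^{-\lambda t}\Psi$. The equation is now uniformly parabolic in $B_2$ as well, and interior estimates give \eqref{uniform}.

\smallskip{\sl {\rm(iii)} implies {\rm(iv)}.} Let $g\ge0$, $g\not\equiv0$, be any bounded function with compact support. Let $v_s$ be the solution with datum $v_0+s\,g$. By Lemma~\ref{Lem:Conv}, we may assume that $t>0$ in (iii), and also that $D'\le D/2$. By (N1), (N2) and \eqref{excess},
\[
\NN[v(t)]\le\NN[V_{D'/2}]-c\,\jb x^{2-d},\qquad\NN[v_1(t)]\le\NN[V_{D'/2}]+C\,\jb x^{2-d}.
\]
Lemma~\ref{Lem:Conv} then gives, for small $s>0$,
\[
\NN[v_s(t)]\le(1-s)\,\NN[v(t)]+s\,\NN[v_1(t)]\le\NN[V_{D'/2}]\,.
\]
So $v_s$ satisfies (iii), hence (v), and the corresponding solution vanishes at time $T$.

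\smallskip{\sl {\rm(iv)} implies {\rm(v)}.} By the strong maximum principle, $v(1)<\tilde v(1)$ everywhere. By \eqref{excess}, (N1) and (N2), there is $r$ such that
\[
\NN\big[v(1)\,\mathbf 1_{|x|>r}\big]\le\NN[V_{D/4}]\,.
\]
Choose $\theta\in(0,1)$ with $v(1)\le\theta\,\tilde v(1)$ in $B_r$. Then $v(1)\le\theta\,\tilde v(1)+(1-\theta)\,v(1)\,\mathbf 1_{|x|>r}$ in $\RR^d$. By Lemma~\ref{Lem:Conv}, for all later times $\tau<T$,
\[
\NN[u(\tau)]\le\theta\,\NN[\tilde u(\tau)]+(1-\theta)\,\NN[U_{D/4,T}(\tau)]\le\NN[\theta\,\tilde u(\tau)]+C\,R(\tau)^{2-d}.
\]
Fix such a $\tau$. The solution that starts from $\theta\,\tilde u(\tau)$ at time $\tau$ is $s\mapsto\theta\,\tilde u(\tau+\theta^{m-1}(s-\tau))$. It vanishes at the time
\[
\tau':=\tau+\theta^{1-m}\,(T-\tau)<T\,.
\]
A second application of Lemma~\ref{Lem:Conv}, with $K=C\,R(\tau)^{2-d}$, gives $\NN[u(\tau')]\le C\,R(\tau)^{2-d}$. The ratio $R(\tau')/R(\tau)$ does not depend on $\tau$, and $\tau'$ runs through all times close to $T$. This proves (v).

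\smallskip Finally, for fixed $D$, convex combinations preserve (H), and they preserve (v) by Lemma~\ref{Lem:Conv}.\qed

\subsection{Proof of Corollary~\ref{Cor:Thr}}

Let $s_*$ be the supremum of those $s$ for which the solution with datum $v_0+s\,g$ vanishes at time $T$. We have just seen that $s_*>0$. If $u_g$ is the solution with datum $g$, the solution with datum $v_0+s\,g$ lies above $s\,u_g(s^{m-1}\tau)$. Hence $s_*<\infty$. By (K1), the solution vanishes at $T$ exactly when $s\le s_*$.

For $s<s_*$, property (iv) of Theorem~\ref{Thm:Basin} holds with $\tilde v_0=v_0+s_*\,g$. For $s=s_*$, property (ii) must fail. Otherwise the proof that (iii) implies (iv) would allow us to increase $s$.\qed

\appendix
\section{Extension to the exponent $m=m_c$}

We prove Theorem~\ref{Thm:mc}. Here $t=\tau$, $\omega=0$ and $a=2$. Lemmas~\ref{Lem:Cell}, \ref{Lem:Tail}, \ref{Lem:Ext}, \ref{Lem:Unif}\,(i)--(ii), \ref{Lem:Psi} and \ref{Lem:Conv} hold with the same proofs.

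By \eqref{excess} and (N2), $\NN[v(1)]\le\NN[V_{D/2}]+C\,\jb x^{2-d}$. Now $\int_{B_1}V_{D'}\to\infty$ as $D'\to0$, so $\NN[v(1)]\le\NN[V_{D'}]$ for small $D'$. As in Section~\ref{Sec:Basin}, with $\tau'=\tau+1$, it follows that $v$ is bounded for large $t$. The proof of Proposition~\ref{Prop:Conv} then applies, and no mass can concentrate at the origin. We obtain $v/V_{D_\infty}\to1$ uniformly, with $D_\infty>0$ and $\int(v_0-V_{D_\infty})=0$. Take $D=D_\infty$.

Since $s=a/2=1$ is an integer, the expansion behind \eqref{multi} only gives
\[
\NN[h(t_0)]=O\big(\jb x^{1-d}\log(2+|x|)\big)\,.
\]
Let $\mathsf L:=\log(1+|x|^2/D)$. We differentiate \eqref{Psij} with respect to $j$ at $j=k$. Since $\mathsf A'(k)=0$,
\[
(\cA+\lambda)(\mathsf L\,\Psi_k)=\big(\mathsf B'(k)-\mathsf B(k)\,\mathsf L\big)\,D\,\Psi_{k+1}\le C\,\Psi_{k+1}\,.
\]
For small $\varepsilon'>0$, the function $\Phi:=\Psi+\varepsilon'\,\mathsf L\,\Psi_k$ therefore satisfies $(\cA+\lambda)\Phi\le-c\,\jb x^{-1/2}\Psi_k$. Also $|(\cA_t-\cA)\Phi|\le C\,|w-1|\,(1+\mathsf L)\,\Psi_k$. This error is absorbed for large $t$, because $w\to1$ uniformly and $|w-1|\le C\,\jb x^{-1}$.

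The maximum principle gives $|\NN[h]|\le C\,\ee^{-\lambda t}\Phi$, and interior estimates give \eqref{uniform} on bounded sets. Lemma~\ref{Lem:Ext}, with $\gamma=0$, $\sigma=1$ and $D'=D$, then yields $|f|\le C\,\ee^{-\lambda t}|x|$ for large $|x|$. By Lemma~\ref{Lem:Cell}, \eqref{uniform} holds in $\RR^d$.\qed

\end{document}
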